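\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\kk{\Bbbk}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}^1}
\newcommand\A{\mathbb{A}^1}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\HOM{\mathop{\mathcal{H}\mathit{om}}\nolimits}
\newcommand\END{\mathop{\mathcal{E}\mathit{nd}}\nolimits}
\newcommand\ft[1]{{#1}^\wedge}
\newcommand\mc{\star_{mid}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\irreg}{irreg}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A short proof of rank reduction for rigid connections on $\PP$}
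\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of D.~Arinkin and P.~Deligne, the rank of an irreducible rigid connection on $\PP$, if greater than one, can be lowered by a twist followed by a middle convolution or a Fourier transform. We deduce this from a single local inequality, which comes from the triangle inequality for two conjugate exponential factors.
\end{abstract}
\maketitle

\section{Introduction}

N.~Katz proved in \cite{Ka} that twists and middle convolutions reduce every irreducible rigid local system with regular singularities on $\PP$ to rank one. D.~Arinkin \cite{Ar} removed the regularity assumption by allowing the Fourier transform as well. The extension also appears in a letter from P.~Deligne to Katz. In this paper we give a shorter proof of the main theorem of \cite{Ar}, in the same generality.

The difficulty lies at the ramified singular points, where the formal connection has irreducible constituents of rank greater than one. In \cite[Section~4.3]{Ar}, these are handled by three lemmas. The first counts cancellations among the leading terms of all conjugate exponential factors, in terms of the denominator of the slope. The other two derive three estimates from this count, each by cases. Four propositions then turn the local estimates into the theorem.

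We make two changes.

\begin{enumerate}
\item We use only \emph{two} conjugates of an exponential factor, $a$ and $\sigma a$. If their difference has a pole of order $s$, then the distances from any other factor to these two add up to at least $s$. The resulting bound is linear in $s$ and does not involve the denominator of the slope. It replaces the counting argument and all three estimates.

\item We state the result as one lemma, whose output is always a connection of \emph{rank one}. The lemma bounds one of two local invariants, $\delta$ or $\varphi$. The ranks of the middle convolution and of the Fourier transform are given by the same expression, with $\delta$ or $\varphi$ at infinity. So one global twist and one inequality serve for both operations.
\end{enumerate}

The proof is in Section~\ref{sc:proof}. It rests on three results that are also used in \cite{Ar}: the Levelt--Turrittin theorem, the Euler--Poincar\'e formula, and the rigidity criterion of S.~Bloch and H.~Esnault. The two rank formulas are known, but we derive them in Section~\ref{sc:ranks}, so that no statement of \cite{Ar} is assumed.

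\subsection{Earlier work}
The plan of choosing the best twist at each point and comparing with the rigidity index is due to Katz. From \cite{Ar} we take the choice of an irreducible constituent by averaging, the twist that makes its slope fractional, the threshold at slope two, and the observation that at most one point is exceptional. Arinkin's approach is also explained in C.~Sabbah's lectures \cite{Sa}. Related reductions were studied by D.~Yamakawa \cite{Ya} for unramified systems and by J.~Dou\c{c}ot \cite{Do} for a single exponential factor. The bound by half the slope that underlies our lemma has a counterpart for Swan conductors, proved by C.~Bushnell and G.~Henniart \cite{BH} using the Langlands correspondence. We have not seen Deligne's letter and cannot compare our argument with his.

\section{Main result}

Throughout, $\kk$ is an algebraically closed field of characteristic zero. Our conventions are those of \cite{Ar}.

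\subsection{Rigid connections}
A \emph{connection} on a nonempty open set $U\subset\PP$ means an algebraic vector bundle with connection. For $x\in\PP$, let $K_x$ be the field of formal Laurent series at $x$. A connection $\cL$ on $U$ induces a connection $\Psi_x(\cL)=\cL\otimes K_x$ over $K_x$. We call $\cL$ \emph{rigid} if every connection $\cL'$ on $U$ with $\Psi_x(\cL')\simeq\Psi_x(\cL)$ for all $x$ is isomorphic to $\cL$. Both globally and over $K_x$, we write $\HOM(\cL,\cL')=\cL^\vee\otimes\cL'$ and $\END(\cL)=\HOM(\cL,\cL)$.

\subsection{Fourier transform and middle convolution}\label{sc:operations}
Choose $\infty\in\PP$ and a coordinate $z$ on $\A=\PP-\{\infty\}$. Let $\cD=\kk\langle z,\partial\rangle$ be the Weyl algebra. The middle extension of $\cL$ from $U\cap\A$ to $\A$ is a $\cD$-module $M$. The elements
$$w=-\partial,\qquad\partial_w=z$$
identify $\cD$ with the Weyl algebra of the $w$-line. On a dense open subset of that line, $M$ is a connection $\ft\cL$, the \emph{Fourier transform} of $\cL$. The inverse transform differs from it by a change of sign of the coordinate.

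If $\cL$ is irreducible and $\rk\cL>1$, then $M$ is simple and is not supported at a point of the $w$-line. In that case $M$ is also the middle extension of $\ft\cL$, and the inverse transform of $\ft\cL$ is $\cL$.

For $\lambda\in\kk$, let $\cK^\lambda$ be the rank one connection $d+\lambda\,dz/z$ on $\A-\{0\}$. We use the same notation on the $w$-line. For $\lambda\notin\Z$, the \emph{middle convolution} $\cL\mc\cK^\lambda$ is the inverse Fourier transform of $\ft\cL\otimes\cK^{-\lambda}$.

\subsection{Main theorem}

\begin{THEOREM}[Arinkin, Deligne]\label{th:main}
An irreducible rigid connection $\cL$ of rank $n>1$ on $U\subset\PP$ has at least one of the following properties.
\begin{enumerate}
\item\label{cs:R} There are $\lambda\in\kk-\Z$ and a rank one connection $\ell$ on $U-\{\infty\}$ with
$$\rk\bigl(\HOM(\ell,\cL)\mc\cK^\lambda\bigr)<n.$$
\item\label{cs:F} After a suitable point of $\PP-U$ is taken as $\infty$, there is a rank one connection $\ell$ on $U$ with
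$$\rk\ft{\HOM(\ell,\cL)}<n.$$
\end{enumerate}
\end{THEOREM}

Both operations preserve irreducibility, and by \cite{BE} they preserve rigidity. Induction on the rank gives the usual consequence.

\begin{corollary}
Every irreducible rigid connection is taken to $(\cO,d)$ by a finite sequence of rank one twists, M\"obius transformations and Fourier transforms. \qed
\end{corollary}

\section{Local invariants and ranks}

This section contains only known facts.

\subsection{Exponential factors}
Let $\cW$ be a connection of rank $n$ over $K_x=\kk((\zeta))$. We use the Levelt--Turrittin classification \cite[Chapter~III]{Mal} in the following form. For some $N$, the connection $\cW\otimes\kk((\zeta^{1/N}))$ is a successive extension of rank one connections
$$d+db+\gamma\,\frac{d\zeta}{\zeta},\qquad b\in\zeta^{-1/N}\kk[\zeta^{-1/N}],\quad\gamma\in\kk.$$
The $n$ elements $b$, counted with multiplicity, are the \emph{exponential factors} of $\cW$. They are determined by $\cW$ and are permuted by the Galois group of $\kk((\zeta^{1/N}))$ over $K_x$. If $\cW$ is irreducible, they are distinct and form one orbit. The exponential factors of $\HOM(\cV,\cW)$ are the differences between those of $\cW$ and those of $\cV$.

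Write $|b|$ for the order of the pole of $b$, normalized by $|\zeta^{-1}|=1$ and $|0|=0$. Then $|b-b'|$ is an ultrametric. Let $h(\cW)$ be the dimension of the space of horizontal sections. It counts the unipotent Jordan blocks in the regular part of $\cW$, so $h(\cW)=h(\cW^\vee)$. Summing over the exponential factors of $\cW$, put
\begin{gather*}
\irreg(\cW)=\sum_b|b|\in\Z,\\
\delta(\cW)=\irreg(\cW)+n-h(\cW),\qquad\varphi(\cW)=\sum_b\max(1,|b|).
\end{gather*}
Note that $\delta(\cW)\ge0$ and $\varphi(\cW)\ge n$. A twist by a regular connection of rank one changes neither $\irreg$ nor $\varphi$.

\subsection{Euler--Poincar\'e formula and rigidity}
Let $\cL$ be a connection of rank $n$ on $U$, with middle extensions $j_{!*}\cL$ to $\PP$ and $M$ to $\A$. For these two curves, the Euler--Poincar\'e formula in de Rham cohomology \cite[Section~2.9]{Ka2} reads
\begin{align}
\chi(\PP,j_{!*}\cL)&=2n-\sum_{x\in\PP}\delta(\Psi_x(\cL)),\label{eq:EP}\\
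\dim\coker(\partial|_M)-\dim\ker(\partial|_M)&=\sum_{x\in\A}\delta(\Psi_x(\cL))+\irreg(\Psi_\infty(\cL))-n.\label{eq:EPA}
\end{align}
If $\cL$ is irreducible and $n>1$, then neither $\cL$ nor $\cL^\vee$ has a nonzero horizontal section. Hence $H^0$ and, by duality, $H^2$ vanish, and \eqref{eq:EP} gives
\begin{equation}\label{eq:irreducible}
\sum_{x\in\PP}\delta(\Psi_x(\cL))\ge2n.
\end{equation}
By \cite[Theorems~4.7 and~4.10]{BE}, an irreducible $\cL$ is rigid exactly when $\chi(\PP,j_{!*}\END(\cL))=2$, that is, when
\begin{equation}\label{eq:rigid}
\sum_{x\in\PP}\delta(\END(\Psi_x(\cL)))=2n^2-2.
\end{equation}

\subsection{Ranks of the transforms}\label{sc:ranks}
The first formula below is a form of \cite[Proposition~V.1.5]{Mal}. The second is due to Katz in the regular case and appears in general in \cite[Section~3.3]{Ar}.

\begin{proposition}
For any connection $\cL$ of rank $n$,
\begin{equation}\label{eq:rankF}
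\rk\ft\cL=\sum_{x\in\A}\delta(\Psi_x(\cL))+\varphi(\Psi_\infty(\cL))-n.
\end{equation}
If $\cL$ is irreducible, $n>1$ and $\lambda\notin\Z$, then
\begin{equation}\label{eq:rankR}
\rk(\cL\mc\cK^\lambda)=\sum_{x\in\A}\delta(\Psi_x(\cL))+\delta(\Psi_\infty(\cL\otimes\cK^\lambda))-n.
\end{equation}
\end{proposition}

\begin{proof}
For general $t\in\kk$, the operator $\partial+t=t-w$ is injective on $M$, and its cokernel has dimension $\rk\ft\cL$. Apply \eqref{eq:EPA} to the twist of $\cL$ by $d+t\,dz$. The twist replaces each exponential factor $b$ at infinity by $b+tz$, and $|b+tz|=\max(1,|b|)$ for general $t$. This proves \eqref{eq:rankF}.

Now apply \eqref{eq:rankF} to $\ft\cL\otimes\cK^{-\lambda}$ and to $\ft\cL$, and subtract. Everything cancels except the terms $h$ at $w=0$:
\begin{equation}\label{eq:difference}
\rk(\cL\mc\cK^\lambda)-n=h(\Psi_0(\ft\cL))-h(\Psi_0(\ft\cL\otimes\cK^{-\lambda})).
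\end{equation}
Since $h$ is invariant under duality, the two terms on the right are the dimensions of $\Hom_\cD(M,\kk((w)))$ and $\Hom_\cD(M,w^\lambda\kk((w)))$.

A homomorphism $M\to\kk((w))$ lands in $\kk[[w]]$, because $M$ has no nonzero quotient supported at $w=0$. By Taylor's formula, $\Hom_\cD(M,\kk[[w]])$ is dual to $M/wM=\coker(\partial|_M)$. As $\ker(\partial|_M)=0$, the first term equals the right-hand side of \eqref{eq:EPA}.

Since $\lambda\notin\Z$, the operator $\partial$ is invertible on $z^{-\lambda}\kk((z^{-1}))$. The formal Laplace transform $w^{\lambda+i}\mapsto(-\partial)^iz^{-\lambda-1}$, $i\in\Z$, is an isomorphism of $\cD$-modules
$$w^\lambda\kk((w))\simeq z^{-\lambda}\kk((z^{-1})).$$
So the second term equals $h(\Psi_\infty(\cL\otimes\cK^\lambda))$. Substituting both values in \eqref{eq:difference} gives \eqref{eq:rankR}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sc:proof}

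\subsection{Outline}
At each singular point we find a twist after which $\delta$ or $\varphi$ is at most $\frac1n\delta(\END(\Psi_x(\cL)))$. By rigidity, these bounds add up to less than $2n$. Since $\varphi\ge n$, the invariant $\varphi$ is used at most once, and we place that point at infinity. The sum is then $n$ plus the rank of one of the two transforms.

\subsection{Details of the proof: the local inequality}

\begin{lemma}\label{lm:local}
Let $\cW$ be a connection of rank $n$ over $K_x$ with $\delta(\END(\cW))<2n^2$. Then there are a rank one connection $\ell$ over $K_x$ and a choice of $\varepsilon\in\{\delta,\varphi\}$ such that
$$\varepsilon(\HOM(\ell,\cW))\le\frac{\delta(\END(\cW))}{n}.$$
\end{lemma}

\begin{proof}
Let $\cV_i$ be the composition factors of $\cW$. In exact sequences, $\rk$ and $\irreg$ are additive and $h$ is subadditive, so $\sum_i\delta(\HOM(\cV_i,\cW))\le\delta(\END(\cW))$. Since $\sum_i\rk\cV_i=n$, some composition factor $\cV$, of rank $r$, satisfies
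$$c:=\frac{\delta(\HOM(\cV,\cW))}{r}\le\frac{\delta(\END(\cW))}{n}<2n.$$
If $r=1$, take $\ell=\cV$ and $\varepsilon=\delta$.

Suppose $r\ge2$. Let $a$ be an exponential factor of $\cV$, let $u$ be the sum of its terms with integer exponents, and take $\ell=(K_x,d+du)$. Replace $\cV$ and $\cW$ by $\HOM(\ell,\cV)$ and $\HOM(\ell,\cW)$. This leaves $c$ unchanged and removes $u$ from $a$. It now suffices to show that $\varphi(\cW)\le c$.

Let $\sigma$ multiply $\zeta^{1/N}$ by a primitive $N$-th root of unity. We have $a\ne0$, because $a$ has $r$ distinct conjugates. So $s=|a|$ is positive and is not an integer. Hence $\sigma$ moves the leading term of $a$, and $|a-\sigma a|=s$. For every exponential factor $b$ of $\cW$,
\begin{equation}\label{eq:triangle}
|b-a|+|b-\sigma a|\ge\max(s,\,2|b|-s).
\end{equation}
Indeed, for $|b|\le s$ this is the triangle inequality, and for $|b|>s$ the left-hand side equals $2|b|$.

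The Galois group permutes the factors $b$, so $\sum_b|b-a'|$ has the same value for each of the $r$ conjugates $a'$ of $a$. That value is $\frac1r\irreg(\HOM(\cV,\cW))$. Also, $h(\HOM(\cV,\cW))\le n/r\le n/2$ by Schur's lemma. Therefore
\begin{equation}\label{eq:key}
\begin{split}
2c&\ge\sum_b\Bigl(2-\tfrac1r+|b-a|+|b-\sigma a|\Bigr)\\
&\ge\sum_b\max\Bigl(2+\bigl[s-\tfrac1r\bigr],\ 2|b|+\bigl[2-\tfrac1r-s\bigr]\Bigr).
\end{split}
\end{equation}
As $c<2n$, the first entry of the maximum shows that $s<2+\frac1r$. But $rs=\irreg(\cV)$ is a positive integer and $s\ne2$, so $\frac1r\le s\le2-\frac1r$. Both expressions in square brackets are thus nonnegative, and \eqref{eq:key} gives $c\ge\sum_b\max(1,|b|)=\varphi(\cW)$.
\end{proof}

\subsection{Details of the proof: the global twist}
Let $\cL$ be as in Theorem~\ref{th:main}. By \eqref{eq:rigid}, Lemma~\ref{lm:local} applies to $\Psi_x(\cL)$ for every $x\in\PP-U$. It provides $\ell_x$ and $\varepsilon_x\in\{\delta,\varphi\}$. For $x\in U$, let $\ell_x$ be trivial and $\varepsilon_x=\delta$. Summing and using \eqref{eq:rigid} again, we get
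\begin{equation}\label{eq:sum}
\sum_{x\in\PP}\varepsilon_x\bigl(\HOM(\ell_x,\Psi_x(\cL))\bigr)<2n.
\end{equation}
Since $\varphi\ge n$, at most one point has $\varepsilon_x=\varphi$. If there is such a point, take it as $\infty$. Otherwise leave $\infty$ where it is.

Write $\ell_x=(K_x,d+\omega_x)$. Let $\omega$ be the sum of the polar parts of the forms $\omega_x$ for $x\in\A-U$ and the polynomial part of $\omega_\infty\in\kk((z^{-1}))\,dz$. Then $\ell=(\cO,d+\omega)$ is a connection on $U-\{\infty\}$ with $\Psi_x(\ell)\simeq\ell_x$ for all $x\in\A$. At infinity, $\omega-\omega_\infty$ has at most a simple pole, so $\Psi_\infty(\ell)\simeq\ell_\infty\otimes\Psi_\infty(\cK^\lambda)$ for some $\lambda\in\kk$. In terms of the irreducible connection $\cL'=\HOM(\ell,\cL)$, inequality \eqref{eq:sum} becomes
\begin{equation}\label{eq:final}
\sum_{x\in\A}\delta(\Psi_x(\cL'))+\varepsilon_\infty\bigl(\Psi_\infty(\cL'\otimes\cK^\lambda)\bigr)-n<n.
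\end{equation}

If $\varepsilon_\infty=\delta$, then $\lambda\notin\Z$, since otherwise \eqref{eq:final} would contradict \eqref{eq:irreducible} for $\cL'$. By \eqref{eq:rankR}, the left-hand side of \eqref{eq:final} is $\rk(\cL'\mc\cK^\lambda)$, so property~\eqref{cs:R} holds.

If $\varepsilon_\infty=\varphi$, then $\infty\notin U$, and the factor $\cK^\lambda$ has no effect on $\varphi$. By \eqref{eq:rankF}, the left-hand side of \eqref{eq:final} is $\rk\ft{(\cL')}$, so property~\eqref{cs:F} holds. This proves Theorem~\ref{th:main}. \qed

\section{Remarks}

\subsection{Sharpness of the local inequality}
Let $\cW$ be irreducible of rank two, with exponential factors $\pm\zeta^{-s}$, where $2s$ is a positive odd integer. Then $\delta(\END(\cW))=3+2s$. The smallest value of $\delta$ or $\varphi$ on a twist of $\cW$ is $\varphi(\cW)=2\max(1,s)$. So Lemma~\ref{lm:local} is an equality for $s=\frac12$ and $s=\frac32$, the slopes of the rank two Kloosterman and Airy connections. For $s=\frac52$ we have $\delta(\END(\cW))=8=2n^2$, and the conclusion fails. The strict inequality in the hypothesis is therefore needed.

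\subsection{The $l$-adic setting}
The cancellation count of \cite{Ar} carries over to characteristic $p$ when the denominator of the slope is prime to $p$. This leads to the bound on the rank in \cite[Section~6.2]{Ar}. Our proof needs less. Apart from the fact that $s$ is not an integer and the usual rule for unequal slopes, it uses only that $\irreg/\rk$ is at least $s/2$ on $\HOM(\cV,\cW')$ for irreducible $\cW'$. For representations of the Weil group of a local field, with $\cV$ of minimal slope among its twists, the corresponding bound holds for every $p$ by \cite[Theorem~AS]{BH}. This suggests that the bound on the rank is unnecessary. We do not prove that here.

\end{document}
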